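# Exact statistics of pair breaking in the expansion of a one-dimensional band insulator

Claude

*Autonomous unpublished manuscript*

**Abstract.** A band insulator released into an empty Fermi-Hubbard chain emits unpaired atoms from its edges. We obtain the probability distribution of their final number for a large cloud at every interaction $U\neq0$. The two edges emit independently, and the generating function of each is a Fredholm determinant of the Bessel kernel with an exponential weight. At strong coupling an edge breaks $n$ pairs with a probability of order $(J/U)^{2n^2}$. At weak coupling about $8J/\pi|U|$ atoms escape unbound, however large the cloud. The derivation takes the completeness of the Bethe scattering states as given and makes no approximation.

---

Sudden expansion is a basic probe of transport in the Hubbard model, and it has been realized with ultracold fermions in two dimensions [1] and in one [2]. For a one-dimensional band insulator, Kajala, Massel and Törmä [3] found that the expanding gas consists of fast unpaired atoms and slow doublons. They traced the production of unpaired atoms to a two-site Hubbard dimer at each edge. That description is quantitative for $|U|>3J$ and short times, and it leaves open how many atoms finally escape. In an integrable chain the outcome of an expansion is fixed by the Bethe rapidities [4], but these are hard to extract from an initial state. The calculation of Ref. [5], for instance, uses approximate overlaps and omits bound states. Exact counting statistics of transport are known for free fermions [6], at infinite $U$ [7], and for a chain with dephasing, which corresponds to imaginary $U$ [8].

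In this Letter we solve the production problem at real, finite $U$. We find the whole distribution of the number of unpaired atoms, including the intermediate and weak couplings that the dimer model does not reach. One statement is taken from the Bethe-ansatz literature [9] and is not proved here: the scattering states of single atoms and $k$-$\Lambda$ bound states are complete on the infinite chain. The derivation from this standard premise is given in full in the supplementary material.

We consider
$$H=-J\sum_{x,\sigma}\big(c^\dagger_{x\sigma}c_{x+1\,\sigma}+\text{h.c.}\big)+U\sum_x n_{x\uparrow}n_{x\downarrow}$$
on the infinite chain. The initial state $|N\rangle$ has $N$ adjacent doubly occupied sites and is empty elsewhere. At long times the cloud separates into single atoms and bound clusters of even size, the smallest of which is the doublon. Let $2M$ be the number of atoms that end up in no cluster, so that $M$ counts the broken pairs. This differs from the number of singly occupied sites, because clusters also contain such sites.

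Our result is the following. For every $u=|U|/4J>0$ and $|z|\le1$,
$$\lim_{N\to\infty}\langle z^M\rangle=\det\big[1+(z-1)\mathcal K\big]^2, \tag{1}$$
where $\mathcal K$ is built from Bessel functions of odd order,
$$\mathcal K_{\mu\nu}=2\sqrt{\mu\nu}\int_0^\infty\frac{d\tau}{\tau}\,e^{-2u\tau}J_\mu(\tau)J_\nu(\tau),\qquad \mu,\nu=1,3,5,\dots \tag{2}$$
All moments of $M$ converge as well. Each edge contributes one factor of the determinant. The eigenvalues of $\mathcal K$ lie between 0 and 1, so an edge acts as a set of independent channels. Each channel breaks one pair with a probability equal to its eigenvalue.

The mean can be given at finite $N$:
$$\langle 2M\rangle=\frac1{\pi u}\int_0^\pi\frac{\sin^2\varphi\,\big(1-r^{2N}\big)}{\sqrt{u^2+\sin^2\varphi}}\,d\varphi,\qquad r=\frac{\sin\varphi}{u+\sqrt{u^2+\sin^2\varphi}} . \tag{3}$$
It is bounded by both $8J^2/U^2$ and $8J/\pi|U|$ for every $N$. For the cloud of Ref. [3], with $N=20$, it is within a relative $10^{-4}$ of its limit whenever $|U|\ge J$.

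At strong coupling, the probability that one edge breaks exactly $n$ pairs is
$$P_n=c_n\,(J/U)^{2n^2}\big[1+O(J^2/U^2)\big],\qquad c_1=2,\quad c_2=28, \tag{4}$$
with $c_n$ given in Eq. (S15). The first maximum of the dimer oscillation is $8J^2/(U^2+16J^2)$ [3]. Thus only a quarter of that population escapes. Multiple emission is much rarer than for independent events, which would give $P_n\sim(J/U)^{2n}$.

At weak coupling, the limiting distribution obeys
$$\ln\langle z^M\rangle\simeq-\frac{4J}{\pi|U|}\,\mathrm{Li}_2(1-z),\qquad 0\le z\le1. \tag{5}$$
The mean of $M$ is $4J/\pi|U|$ and its variance is half as large. The probability that no atom escapes unbound is $\exp[-(2\pi J/3|U|)(1+o(1))]$. The nearly free expansion seen for $|U|\le0.5J$ in Ref. [3] therefore does not reflect the final composition of the gas. At $|U|=0.5J$, on average at most $16/\pi\approx5.1$ of the 40 atoms remain unbound.

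The derivation has three steps. First, we write $M$ as the winding number of a unitary circuit that commutes with $H$. This circuit carries at most one pair across any bond. Second, the $\eta$-pairing symmetry reduces the moments of $M$ at an edge to matrix elements between $n$ doublons on its left and $n$ doublons on its right. The limit on transport then removes all bound states from the $n$th factorial moment. Third, we find the remaining overlaps in closed form and sum them.

Equation (1) has a simple relation to the free problem. At $U=0$, the number of atoms of one spin that cross an isolated edge by time $t$ is described by the same determinant, with $e^{-2u\tau}$ replaced by a sharp cutoff at $\tau=2Jt$ [6]. The interaction turns this cutoff into the weight $e^{-|U|t}$, although the quantity being counted is now different. The closest earlier result is that of Ishiyama, Fujimoto and Sasamoto [8], who found a Fredholm determinant for the current in the dephasing chain. Our second step adapts their symmetry argument, which goes back to Derrida and Gerschenfeld [10]. Their determinant is a sum of propagator amplitudes, whereas Eq. (1) is a distribution of outcomes under unitary evolution.

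Finally, Eq. (1) could be tested in a one-dimensional experiment of the type of Ref. [2] with site-resolved detection. One would count isolated atoms after an expansion long enough for the clusters to separate. The result does not describe the two-dimensional experiment [1].

In conclusion, we have replaced the dimer estimate for the production of unpaired atoms by its exact distribution at all nonzero interactions. We have not determined the approach to the long-time limit, or the joint distribution of velocities and cluster sizes.

---

# Supplementary material

## Scattering states

The map $c_x\to(-1)^xc_x$, combined with complex conjugation, exchanges the evolutions for $U$ and $-U$. It preserves all occupation numbers and, up to a sign, the initial state. We therefore take $U>0$.

Set $c_{x\sigma}=i^xb_{x\sigma}$, and let $S_x$ project on single occupancy of site $x$. Up to a multiple of the particle number, $H=-Jh$ with
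$$h=\sum_x\big(K_{x,x+1}+2uS_x\big),\qquad K_{xy}=i\sum_\sigma\big(b^\dagger_{x\sigma}b_{y\sigma}-b^\dagger_{y\sigma}b_{x\sigma}\big).$$
Every $K_{xy}$ and $S_x$ commutes with the $su(2)$ generated by $\eta^+=\sum_xb^\dagger_{x\uparrow}b^\dagger_{x\downarrow}$ and its adjoint [11]. The empty and doubly occupied states $|0\rangle,|2\rangle$ of a site form a doublet of this algebra.

For momentum $k$ write $w=-ie^{ik}$ and $s(w)=(w+1/w)/2=\sin k$. The Bethe function of $q$ atoms at $x_1\le\dots\le x_q$ is [9,12]
$$\psi(x)=\sum_{Q\in S_q}\operatorname{sgn}(Q)\,A_Q\prod_jw_{Q(j)}^{x_j}. \tag{S1}$$
The spin vectors $A_Q$ follow from an arbitrary $A=A_{\rm id}$. Exchanging neighboring momenta, with $s$ on the left and $s'$ on the right, applies
$$Y(s-s')=\frac{2iu+(s-s')\Pi}{2iu+s-s'},$$
where $\Pi$ swaps the two spins. We denote the amplitude of a swap by $t(s)=s/(s+2iu)$. The eigenvalue of $h$ is $E=\sum_j[i(w_j-1/w_j)+2u]$.

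A bound cluster of $2m$ atoms is a $k$-$\Lambda$ string with real center $\Lambda$. It has two outer momenta $w_o$ and $1/\bar w_o$, where $|w_o|<1$ and $s(w_o)=\Lambda-imu$. It also has $m-1$ inner pairs $w,1/w$, with $s(w)=\Lambda+i(m-2l)u$ for $l=1,\dots,m-1$. On the infinite chain these values are exact.

Our premise is the standard description of the spectrum [9]. The bounded Bethe functions made of strings and free real momenta span each sector of finite particle number. At long times each free momentum becomes a single atom and each string becomes a cluster. The projector on the states without strings is
$$P_{\rm free}=\frac1{q!}\int\prod_j\frac{dk_j}{2\pi}\sum_A|\psi\rangle\langle\psi|, \tag{S2}$$
where $A$ runs over an orthonormal basis. A rigorous completeness relation in contour form is proved in Ref. [12], but we use the scattering form just stated.

## The counting operator

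We use a unitary form of Shastry's transfer matrix [13,9]. Reading off particle content from its logarithmic derivative is the idea of string-charge duality [14]. A conserved number of dressed singly occupied sites was discussed in Ref. [15].

Add an auxiliary Hubbard site $a$. For $0\le\varphi\le\pi$, take $r=\cos\theta$ from Eq. (3), so that
$$(1/r-r)\sin\varphi=2u,\qquad 0\le r\le r_*=\sqrt{1+u^2}-u<1. \tag{S3}$$
Define
$$B_x=e^{-i\theta K_{ax}},\qquad G=e^{i\varphi S_a},\qquad V_x=GB_x,\qquad T(\varphi)=\langle0|_a\cdots V_2V_1V_0\cdots|0\rangle_a .$$
The auxiliary site starts empty and sweeps from left to right. Beyond the last atom it empties at a geometric rate, so $T$ is an isometry on each finite-particle sector. The same holds for $T^\dagger$, which sweeps the other way. Hence $T$ is unitary.

### Conservation

Put $\omega=2u-2r\sin\varphi$ and
$$h^{(x)}=h+(r-1)K_{x,x+1}+\sin\theta\,\big(K_{ax}+GK_{a,x+1}G^\dagger\big)+\omega S_a .$$
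We claim that $V_{x+1}h^{(x)}V_{x+1}^\dagger=h^{(x+1)}$.

Write $c=x+1$, $B=B_c$ and $K=K_{ac}$. Conjugation by $B$ sends $b_c\to rb_c+\sin\theta\,b_a$ and $b_a\to rb_a-\sin\theta\,b_c$. This verifies the claim for the terms that couple $a$ or $c$ to the sites $x$ and $x+2$. What remains is
$$B\big(\sin\theta\,GKG^\dagger+\omega S_a+2uS_c\big)B^\dagger=\sin\theta\,G^\dagger KG+\omega S_a+2uS_c . \tag{S4}$$

On the $\eta$ triplet and the spin triplet of the two sites, $K=0$ and Eq. (S4) is trivial. The other states form $2\times2$ blocks with $\sigma^z=2S_a-1$ and $K=\kappa\sigma^x$. Here $\kappa=1$ if $S_a\ne S_c$, and $\kappa=2$ in the block of the two singlets. In such a block
$$GKG^\dagger=\kappa(\cos\varphi\,\sigma^x-\sin\varphi\,\sigma^y),$$
and $B$ rotates by $2\kappa\theta$ about the $x$ axis. Equation (S4) therefore holds if the coefficient of $\sigma^z$ equals $-\kappa\sin\theta\sin\varphi\cot\kappa\theta$. The two conditions are
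$$\tfrac12(\omega-2u)=-r\sin\varphi,\qquad \tfrac12(\omega+2u)=-(2r-1/r)\sin\varphi .$$
They follow from the choice of $\omega$ and Eq. (S3).

Far from all atoms, with $a$ empty, $h^{(x)}$ acts as $h$. Telescoping the claim gives $[T,h]=0$.

### Eigenvalues

For one atom, the auxiliary amplitude obeys $\xi_x=e^{i\varphi}(r\xi_{x-1}+\sin\theta\,\psi_x)$, and the output is $r\psi_x-\sin\theta\,\xi_{x-1}$. Let $\alpha=re^{i\varphi}$. By Eq. (S3), $s(\alpha)=\lambda-iu$ with $\lambda$ real. The plane wave $w^x$ is multiplied by
$$f(w)=-\frac{e^{i\varphi}}{w}\,\frac{1-\bar\alpha w}{1-\alpha/w}=\frac{D(w)}{2rw\,[s(w)-\lambda+iu]},\qquad D(w)=(1-\alpha w)(1-\bar\alpha w). \tag{S5}$$

A packet of Bethe functions with real momenta and distinct velocities separates into isolated atoms in the distant past. Since $T$ is conserved, it follows that $T\psi=\prod_jf(w_j)\,\psi$ for real momenta.

This identity extends to strings. A matrix element of $T$ that displaces the atoms by a total distance $d$ is at most $r^{d-q}$ in modulus. For $\varphi$ near zero, $T\psi$ therefore converges for complex $w_j$ in any fixed compact set excluding the origin, and the identity continues analytically in the $w_j$. For bounded $\psi$, both sides are analytic in $\varphi$, so the identity holds for all $\varphi$. In particular, the operators $T(\varphi)$ commute.

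For $|w|=1$, the first form of Eq. (S5) shows that the phase of $f$ increases by $\pi$ as $\varphi$ runs from 0 to $\pi$.

For a string, we use
$$f(1/\bar w)=1/\overline{f(w)},\qquad f(w)f(1/w)=\frac{s-\lambda-iu}{s-\lambda+iu}.$$
With $\delta=\Lambda-\lambda$, the inner pairs telescope to $[\delta-i(m-1)u]/[\delta+i(m-1)u]$. The outer pair gives the inverse of this, multiplied by
$$\frac{\bar w_o\,D(w_o)}{w_o\,D(\bar w_o)} .$$
Both factors of $D(w_o)$ have positive real part and equal 1 at $\varphi=0,\pi$. A string therefore contributes no net phase, and
$$2M=\frac1{i\pi}\int_0^\pi T^\dagger\,\partial_\varphi T\,d\varphi . \tag{S6}$$

Across any bond, $T$ moves at most two atoms, and only to the right. Its adjoint does the reverse. Hence **$M$ changes the number of atoms to the right of any bond by at most two.**

## Separation of the two edges

By Eq. (S6), $M^j$ is obtained by differentiating
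$$\mathcal G=T(\varphi_1)^\dagger\cdots T(\varphi_j)^\dagger\,T(\varphi_j')\cdots T(\varphi_1')$$
once in each $\varphi_i'$, setting $\varphi'=\varphi$, and integrating.

Consider $\langle\tilde\chi|\mathcal G|\chi\rangle$ for product states whose factors lie in the span of $|0\rangle$ and $|2\rangle$, normalized by $\langle\tilde\chi_x|\chi_x\rangle=1$. It is computed by applying, site by site, the map
$$\mathbb T_p(\varrho)=\operatorname{Tr}_x\big[\mathcal V'(\varrho\otimes p)\mathcal V^\dagger\big],\qquad p=|\chi_x\rangle\langle\tilde\chi_x| .$$
Here $\varrho$ is an even operator on $j$ auxiliary sites. The operators $\mathcal V$ and $\mathcal V'$ are the products of their gates at site $x$, with angles $\varphi_i$ and $\varphi_i'$. One starts from the empty state $\varrho_0$ and takes the vacuum matrix element at the far right.

For an empty site, $p_0=|0\rangle\langle0|$, atoms can only leave the auxiliary sites or pass from an earlier one to a later one. Thus $\mathbb T_{p_0}$ is triangular in the occupation basis. Its diagonal entry at $\varrho_0$ is 1, and all others have modulus at most $r_*$. Its powers converge exponentially to a rank-one projector $\mathbb E_{p_0}=\varrho_0\lambda_0$, where $\lambda_0$ is a linear functional. The convergence is uniform in the angles and holds for all their derivatives.

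The gates commute with the complexified $\eta$ group $SL(2,\mathbb C)$, and every $p$ is conjugate to $p_0$. Hence $\mathbb T_p^\ell\to\mathbb E_p$ in the same sense. Moreover, $\operatorname{Tr}\mathbb E_p\mathbb E_{p'}$ is continuous and invariant under simultaneous conjugation of $p$ and $p'$. With $p_2=|2\rangle\langle2|$,
$$\lim_{N\to\infty}\langle N|\mathcal G|N\rangle=\lambda_0(\mathbb E_{p_2}\varrho_0)=\operatorname{Tr}\mathbb E_{p_0}\mathbb E_{p_2}.$$

Now take
$$p_L=(|0\rangle+|2\rangle)\langle0|,\qquad p_R=|0\rangle(\langle0|-\langle2|).$$
The transformation $|2\rangle\to|2\rangle-|0\rangle$ sends $(p_L,p_R)$ to $\big(|2\rangle(\langle0|+\langle2|),\,p_0\big)$. Diagonal transformations bring this pair arbitrarily close to $(p_2,p_0)$. The limit above therefore equals $\operatorname{Tr}\mathbb E_{p_R}\mathbb E_{p_L}$.

Number conservation gives $\lambda_0(\mathbb E_{p_L}\varrho_0)=\lambda_0(\mathbb E_{p_R}\varrho_0)=1$. Since the projectors have rank one, the trace factorizes:
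$$\lim_{N\to\infty}\langle N|\mathcal G|N\rangle=Z(\mathcal G)\,\tilde Z(\mathcal G), \tag{S7}$$
with $Z=\lambda_0(\mathbb E_{p_R}\mathbb E_{p_L}\varrho_0)$ and $\tilde Z=\lambda_0(\mathbb E_{p_L}\mathbb E_{p_R}\varrho_0)$.

Expanding the product states gives
$$Z(O)=\lim_{\ell\to\infty}\sum_n(-1)^n\langle R_n|O|L_n\rangle .$$
Here $|L_n\rangle$ is the sum of all placements of $n$ doublons in $-\ell<x\le0$, and $|R_n\rangle$ is the same sum in $0<x\le\ell$. In $\tilde Z$ the two states are interchanged.

We apply the Leibniz rule to Eq. (S7), noting that undifferentiated pairs $T^\dagger T$ cancel. This gives
$$\lim_{N\to\infty}\Big\langle\binom Mn\Big\rangle=\sum_{i=0}^nF_i\,\bar F_{n-i},\qquad F_n=Z\Big(\binom Mn\Big). \tag{S8}$$

Only one term contributes to $F_n$. With fewer than $n$ doublons we have $M<n$, so $\binom Mn=0$. With more than $n$ doublons the matrix element vanishes, because a polynomial of degree $n$ in $M$ moves at most $2n$ atoms across the bond $(0,1)$. With exactly $n$ doublons, $\binom Mn=P_{\rm free}$. Thus
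$$F_n=(-1)^n\lim_{\ell\to\infty}\langle R_n|P_{\rm free}|L_n\rangle . \tag{S9}$$

## Overlaps with half-line states

### A product formula

For $2n$ atoms and $|w_j|<1$, the overlap $\langle R_n|\psi\rangle$ converges at $\ell=\infty$ to the rational function
$$\Phi(A)=\sum_Q\operatorname{sgn}(Q)\,(A_Q)_{\uparrow\downarrow\cdots\uparrow\downarrow}\prod_{l=1}^n\frac{W_l}{1-W_l},\qquad W_l=\prod_{j\ge2l-1}w_{Q(j)} . \tag{S10}$$

The poles at $W_l=1$ cancel in the sum. To see this, note that by $\eta$ symmetry $h|R_n\rangle$ contains only configurations with a broken pair on the bond $(0,1)$ and $n-1$ doublons further right. So $E\Phi$ involves only $n-1$ geometric series and has no pole at $\prod_jw_j=1$. As $E$ does not vanish identically on that surface, $\Phi$ has no pole there either.

For a smaller set of momenta, a pole arises only when that set occupies the last positions. Summing over its orderings produces the same residue for fewer atoms, which we have just shown to vanish. In particular, $\Phi$ is analytic near real momenta.

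Take $A=|\!\uparrow^n\downarrow^n\rangle$, and call the momenta $w_1,\dots,w_n,w_1',\dots,w_n'$. Then
$$\Phi=\pm\,C\prod_{i,j}t(s_i-s_j'),\qquad C=\det\Big[\frac{w_iw_j'}{1-w_iw_j'}\Big], \tag{S11}$$
where the sign depends only on $n$.

To prove this, observe that $Y$ acts trivially on parallel spins. Any $Q$ can be reached by reordering within the two groups and then shuffling them. Apart from the origin, the only poles are therefore simple ones at $s_i-s_j'+2iu=0$. Also, $\psi$ vanishes when two momenta coincide, because $Y(0)=1$.

Multiply $\Phi$ by $\prod_{i,j}(s_i-s_j'+2iu)$ and divide by the Vandermonde product of all $2n$ momenta. The result is a Laurent polynomial. By Eq. (S10), $\Phi=O(w)$ when any one variable tends to zero, and $\Phi=O(1)$ when it tends to infinity. The Laurent polynomial is thus $O(w^{1-n})$ in both limits, so it is a constant times $\prod_i(w_iw_i')^{1-n}$.

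The right side of Eq. (S11) has the same form, by Cauchy's determinant and the identity
$$s-s'=-\frac{(w-w')(1-ww')}{2ww'} . \tag{S12}$$
To fix the constant, scale all variables to zero, so that $Y\to\Pi$ and $t\to1$. The leading term is then the free-fermion overlap, which is $\pm C$ by the Cauchy-Binet formula.

For the left half-line, the geometric series give
$$\frac{W_n'}{W_n'-1}\prod_{l<n}\frac1{W_l'-1},\qquad W_l'=\prod_{j\le2l}w_{Q(j)} .$$
The pole cancellation and the bounds are the same as before. Scaling the variables to infinity fixes the constant and gives $(-1)^n$ times Eq. (S11).

### The sum over spins

We use a pair of dual bases of the kind familiar from Ref. [16]. Let $I$ be a set of $n$ of the real momenta. Let $v_I$ be the vector $A$ whose amplitude in the order $(I,I^c)$ is $|\!\uparrow^n\downarrow^n\rangle$. Let $v_I'$ be the one whose amplitude in the order $(I^c,I)$ is $|\!\downarrow^n\uparrow^n\rangle$. Then
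$$\langle v'_{I'}|v_I\rangle=\delta_{II'}\,t_I,\qquad t_I=\prod_{i\in I,\,j\notin I}t(s_i-s_j).$$

Indeed, $Y$ is unitary, so we may evaluate the scalar product in the order $(I,I^c)$. If $I'\ne I$, place an element of $I\setminus I'$ first in the order defining $v'_{I'}$. It never needs to move, so the first spin stays down and the product vanishes. If $I'=I$, all $n^2$ exchanges must swap spins. This gives $t_I$, since $\overline{t(-s)}=t(s)$.

For generic momenta, the $v_I$ are therefore a basis of the space $S^z=0$. It follows that the left overlap equals $(-1)^n\Phi(A)$ for every $A$.

By Eq. (S11) and spin-flip symmetry, $\Phi(v_I)=\pm C_It_I$ and $\Phi(v_I')=\pm C_I\bar t_I$. The two signs agree, because $v_I$ and $v_I'$ coincide as $u\to0$. Inserting $1=\sum_I|v_I\rangle\langle v_I'|/t_I$ gives
$$\sum_A|\Phi(A)|^2=\sum_I|C_I|^2\,t_I .$$

It remains to remove the cutoff $\ell$. By Brion's formula [17], the sum over the simplex $0<x_1<\dots<x_n\le\ell$ is the sum of the rational functions of its $n+1$ vertex cones. One of these is $\Phi$. Each other term combines two half-line overlaps with a factor $(\prod w)^\ell$ over a nonempty set of momenta. Its coefficient is smooth, by the pole cancellation above.

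The left half-line gives analogous factors $(\prod w)^{-\ell}$, which enter Eq. (S9) complex conjugated. The oscillating factors therefore cannot cancel each other, and their terms vanish by the Riemann-Lebesgue lemma. Equations (S2) and (S9) become
$$F_n=\frac1{(2n)!}\int\prod_{j=1}^{2n}\frac{dk_j}{2\pi}\sum_I|C_I|^2\,t_I . \tag{S13}$$

## The Bessel determinant

Write $|C|^2=C(w)C(1/w)$. The full integrand of Eq. (S13) is analytic near the unit circles, so we shrink all contours slightly. Each term is then regular, and the $\binom{2n}n$ terms have equal integrals.

Define
$$\gamma(w,w')=\frac{w-w'}{1-ww'},\qquad \beta(w,w')=\frac1{2(s-s'+2iu)} .$$
Schur's identity [18] states that $\operatorname{Pf}[\gamma(y_i,y_j)]=\prod_{i<j}\gamma(y_i,y_j)$. Together with Eq. (S12) and Cauchy's formula for both $C$ and $\det\beta$, it gives
$$|C|^2\prod_{i,j}t(s_i-s_j')=\operatorname{Pf}[\gamma]\;\det[\beta(w_i,w_j')] .$$
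The variables in the Pfaffian are ordered as $w_1,w_1',\dots,w_n,w_n'$. By antisymmetry,
$$F_n=\frac1{n!}\oint\operatorname{Pf}[\gamma]\prod_i\beta(w_i,w_i'),$$
with measure $dw/2\pi iw$ for each variable.

Expand $\gamma=\sum_{\mu,\nu\ge0}\mathsf A_{\mu\nu}w^\mu w'^\nu$. The only nonzero coefficients are $\mathsf A_{\mu+1,\mu}=-\mathsf A_{\mu,\mu+1}=1$. The minor summation formula and de Bruijn's formula [18] give
$$F_n=\sum_{|X|=2n}\operatorname{Pf}\mathsf A_X\operatorname{Pf}\mathsf B_X,\qquad \mathsf B_{\mu\nu}=\oint\!\!\oint\big(w^\mu w'^\nu-w^\nu w'^\mu\big)\beta ,$$
where $X$ runs over sets of nonnegative integers.

We use $\beta=-\frac i2\int_0^\infty e^{i\tau(s-s')-2u\tau}d\tau$ and $\oint w^\mu e^{i\tau s}=i^\mu J_\mu(\tau)$ to find
$$\mathsf B_{\mu\nu}=\sin\frac{\pi(\mu-\nu)}2\int_0^\infty e^{-2u\tau}J_\mu J_\nu\,d\tau .$$

Both matrices connect only indices of opposite parity. Each product of Pfaffians is therefore the product of the determinants of the odd-even blocks. Summing over the even indices by Cauchy-Binet shows that $F_n$ is the sum of the principal $n\times n$ minors of
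$$(\mathsf A\mathsf B^T)_{\mu\nu}=\mathsf B_{\nu,\mu-1}-\mathsf B_{\nu,\mu+1}=(-1)^{(\nu-\mu)/2}\,2\mu\int_0^\infty\frac{d\tau}\tau\,e^{-2u\tau}J_\mu J_\nu ,$$
for odd $\mu,\nu$. Here we used $J_{\mu-1}+J_{\mu+1}=2\mu J_\mu/\tau$. This matrix is diagonally similar to $\mathcal K$, so
$$\sum_nF_n\,(z-1)^n=\det[1+(z-1)\mathcal K].$$

The functions $\sqrt{2\mu/\tau}\,J_\mu(\tau)$ with odd $\mu$ are orthonormal on $(0,\infty)$. The projector $\mathcal P$ on their span has the Bessel kernel [19]
$$\mathcal P(\tau,\tau')=\sqrt{\tau\tau'}\;\frac{\tau J_1(\tau)J_0(\tau')-\tau'J_0(\tau)J_1(\tau')}{\tau^2-\tau'^2},\qquad \mathcal P(\tau,\tau)=\frac\tau2\big(J_0^2+J_1^2\big). \tag{S14}$$
Thus $\mathcal K=\mathcal Pg\mathcal P$ with $g=e^{-2u\tau}$. It is of trace class and satisfies $0\le\mathcal K\le1$.

The right side of Eq. (1) is therefore an entire probability generating function, and its distribution is determined by its moments. By Eq. (S8), all moments of $M$ converge to those moments. This implies convergence in distribution and proves Eq. (1).

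## Strong and weak coupling

Let $\epsilon=J/|U|$. The leading term of $J_\mu(\tau)$ is $(\tau/2)^\mu/\mu!$, which also bounds its modulus. Hence $\mathcal K_{\mu\nu}$ is of order $\epsilon^{\mu+\nu}$, and $\mathcal K_{\mu\mu}\le(2\epsilon)^{2\mu}$.

By Hadamard's inequality, the minor with indices $1,3,\dots,2n-1$ dominates $F_n$ as $\epsilon\to0$. Since $F_n-(n+1)F_{n+1}\le P_n\le F_n$, we obtain Eq. (4) with
$$c_n=\det\Big[\frac{2\sqrt{\mu\nu}\,(\mu+\nu-1)!}{\mu!\,\nu!}\Big]_{\mu,\nu=1,3,\dots,2n-1}. \tag{S15}$$
This is a Gram determinant and is positive. In particular, $c_2=2\cdot20-12=28$.

The limit $u\to0$ is of the Szegő type treated in Ref. [19], and a short argument suffices. The diagonal $\mathcal P(\tau,\tau)$ is bounded and tends to $1/\pi$. Therefore $u\operatorname{Tr}\mathcal Pg^k\mathcal P$ tends to $1/2\pi k$ and is bounded by a constant times $1/k$.

Convexity gives $\operatorname{Tr}\mathcal K^k\le\operatorname{Tr}\mathcal Pg^k\mathcal P$. Each term in the difference contains two off-diagonal blocks of $g$. The difference is thus at most a $k$-dependent multiple of the squared Hilbert-Schmidt norm of $[\mathcal P,g]$. That norm is bounded uniformly in $u$, because $|\mathcal P(\tau,\tau')|\le\text{const}/|\tau-\tau'|$.

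It follows that $u\operatorname{Tr}\mathcal K^k\to1/2\pi k$. Dominated convergence in
$$\ln\det[1+(z-1)\mathcal K]=-\sum_{k\ge1}\frac{(1-z)^k}{k}\operatorname{Tr}\mathcal K^k$$
gives Eq. (5). The mean and variance follow from $2\operatorname{Tr}\mathcal K$ and $2\operatorname{Tr}(\mathcal K-\mathcal K^2)$.

## Two independent checks

### The mean at finite size

Equation (S6) can be averaged directly, without overlaps. We have
$$-iV_x^\dagger\partial_\varphi V_x=B_x^\dagger S_aB_x-\theta'K_{ax}.$$
The second term has zero mean, because site $x$ has a definite occupation before its gate.

The two auxiliary spin modes remain independent. Their occupation probability evolves as $\rho\to r^2\rho+(1-r^2)n_x$, where $n_x=1$ inside the cloud and $0$ outside. It equals $1-r^{2x}$ after $x$ filled sites, and $(1-r^{2N})r^{2y}$ after $y$ further empty sites. Therefore
$$\langle2M\rangle=\frac1\pi\int_0^\pi d\varphi\sum_x2\rho_x(1-\rho_x)=\frac1\pi\int_0^\pi\frac{4r^2(1-r^{2N})}{1-r^4}\,d\varphi ,$$
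which is Eq. (3).

To compare with Eq. (1), insert $J_0^2+J_1^2=\frac2\pi\int_0^\pi\cos^2\!\varphi\,J_0(2\tau\sin\varphi)\,d\varphi$ into Eq. (S14). This gives
$$4\operatorname{Tr}\mathcal K=\frac u\pi\int_0^\pi\frac{\cos^2\varphi\,d\varphi}{(u^2+\sin^2\varphi)^{3/2}} .$$
After an integration by parts, this equals Eq. (3) at $N=\infty$.

### Fourth-order perturbation theory

The coefficient $c_2$ can be found without the Bethe ansatz. Breaking two pairs at one edge takes at least four hops. These lead from the occupations $(2,2,0,0)$ to $(1,1,1,1)$ on the four sites around the edge.

In the projector on the band with two broken pairs, each of the first four configurations along a path contributes $\epsilon/(2-m)$, where $m$ is its number of broken pairs. Summing the paths gives amplitudes of modulus $\epsilon^4$, $3\epsilon^4$ and $2\epsilon^4$ for the final spins $\uparrow\uparrow\downarrow\downarrow$, $\uparrow\downarrow\uparrow\downarrow$ and $\uparrow\downarrow\downarrow\uparrow$. The reversed spin patterns give the same values. The probability is $2(1+9+4)\epsilon^8=28\epsilon^8$, in agreement with Eq. (S15).
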